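\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Polygonal billiards close to slap maps]{SRB measures of polygonal billiards close to slap maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider billiards in convex polygons whose reflection law strongly contracts the angle towards the normal. Del Magno, Lopes Dias, Duarte and Gaiv\~ao proved that, near a generic polygon, the ergodic SRB measures of such a billiard correspond bijectively to the ergodic absolutely continuous invariant probabilities of the 1-dimensional slap map, that the correspondence preserves the number of mixing components, and that the basins cover almost every point. We give a short proof of their theorem, based on a zero-one law for the sequence of sides hit by the particle. It uses neither stable manifolds nor periodic orbits. It also shows that the SRB measures converge to the corresponding measures of the slap map.
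\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polygonal billiard becomes dissipative when the specular reflection is replaced by a law $f$ that contracts the angle towards the normal \cite{MPS}. The billiard map $\Phi_{f,P}$ of a generic polygon $P$ then has a hyperbolic attractor carrying Sinai-Ruelle-Bowen (SRB) measures \cite{SRB,Finite}. In the limit $f\equiv0$, the particle leaves each side along the normal, and the dynamics reduces to a piecewise affine circle map $\psi_P$, the \emph{slap map}. Generically this map is expanding, and has finitely many ergodic absolutely continuous invariant probabilities (acips) \cite{Slap}.

Del Magno, Lopes Dias, Duarte and Gaiv\~ao showed that the slap map determines the ergodic structure of the billiard when the Lipschitz constant $\lambda(f)$ is small \cite[Theorem~1.1]{Main}. Their hypothesis is a generic property of the orbits of the vertices, called Condition~(*) and recalled in Section~\ref{se:maps}. The purpose of this paper is to give a simpler proof of their result, which reads as follows.

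\begin{theorem}\label{th:main}
For every convex $n$-gon $P$ satisfying Condition~(*), there is $\delta>0$ with the following property. Let the contracting reflection law $f$ be a $C^2$ embedding with $\lambda(f)<\delta$, and let $Q$ be a convex $n$-gon with $d(Q,P)<\delta$. Then there is a bijection $\Theta_{f,Q}$ from the ergodic acips of $\psi_P$ onto the ergodic SRB measures of $\Phi_{f,Q}$, and
\begin{enumerate}
\item distinct ergodic SRB measures have disjoint supports,
\item there are at most $n$ of them,
\item $\Theta_{f,Q}(\nu)$ has as many Bernoulli components as $\nu$ has exact components,
\item Lebesgue almost every point of the domain of $\Phi_{f,Q}$ lies in the basin of an ergodic SRB measure.
\end{enumerate}
\end{theorem}

It is asked in \cite{Main} whether $\Theta_{f,Q}(\nu)$ converges to $\nu$. As explained there, the stability theory of \cite{DL} does not apply directly, because the limit map is not invertible. A singular limit of this type is treated for baker's maps in \cite{De}. Our proof answers the question with no additional work.

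\begin{theorem}\label{th:limit}
As $\lambda(f)+d(Q,P)\to0$, the projection of $\Theta_{f,Q}(\nu)$ to the circle converges to $\nu$ in total variation. In particular, $\Theta_{f,Q}(\nu)$ converges in the weak-* topology to the copy of $\nu$ on the circle of zero angle.
\end{theorem}

The proof in \cite{Main} takes the SRB measures and their Bernoulli decomposition from Pesin's theory of maps with singularities \cite{Pesin}. It counts them by continuing periodic orbits of $\psi_P$ provided by \cite{Attr}, and by an ergodicity criterion that rests on the absolute continuity of the stable lamination. Conclusion~(4) is taken from \cite{Finite}. We use none of these tools.

Our strategy is the following. Measures that are absolutely continuous in the horizontal direction acquire a uniform regularity under iteration. For regular measures, a short induction shows that resetting the angle to zero changes the distribution of the \emph{entire} future sequence of sides by $O(\lambda(f))$ (Lemma~\ref{le:angle}). Combined with the mixing of the slap map, this shows that two such measures in the same trapping region are close on the tail $\sigma$-algebra of that sequence. The class of measures is stable under conditioning, so closeness forces a zero-one law. Uniqueness, the Bernoulli property and the statement on basins all follow from this law. Beyond textbook analysis, we quote two classical results: the spectral decomposition of piecewise expanding maps (Theorem~\ref{th:acip}) and the theorem of Friedman and Ornstein (Theorem~\ref{th:FO}).

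Several ingredients are borrowed, although we prove all that we need of them. The trapping regions come from \cite{Main,Attr}, and the observation that a short segment is cut at most once comes from \cite{Main}. Our growth lemma is an inequality of Lasota-Yorke type \cite{LY}, written in the manner of standard families \cite{CM}. Constructing SRB measures by averaging goes back to \cite{PS,Young}, and the finite-time comparison with the unperturbed map is in the spirit of \cite{Keller}. The conditioning argument is modelled on the zero-two laws for Markov chains \cite{Der}, and the use of the tail $\sigma$-algebra to check the weak Bernoulli property is classical (cf.~\cite{Led}).

Section~\ref{se:maps} introduces the two maps and describes their branches. Section~\ref{se:hyp} deals with itineraries, SRB measures and acips. The estimates leading to the zero-one law are in Section~\ref{se:prelim}, and the two theorems are deduced in Section~\ref{se:proof}.

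\section{Billiard map and slap map}\label{se:maps}

\subsection{Polygonal billiards}
Fix a convex $n$-gon $P$ of perimeter $1$, and identify $\partial P$ with the circle $S^1$ by arc length. Let $V\subset S^1$ be the set of vertices, and let $I_1,\dots,I_n$ be the open sides.

Similar polygons have the same billiard map, and the theorems only concern a neighborhood of $P$ in the space of similarity classes. We may therefore regard $Q$ as the list of its vertices, and take $d(Q,P)$ to be the largest distance between corresponding vertices. We parametrize the $i$th side of $Q$ affinely by $I_i$. This differs from normalized arc length by a piecewise affine change of coordinate, which tends to the identity together with its derivative as $Q\to P$, and which affects neither theorem.

A point $(s,\theta)\in S^1\times(-\pi/2,\pi/2)$ represents the ray leaving $s\in\partial Q$ at angle $\theta$ with the inner normal. A \emph{contracting reflection law} is a $C^1$ map $f$ of $(-\pi/2,\pi/2)$ into itself with $f(0)=0$ and $\lambda(f):=\sup|f'|<1$. We always assume that $f$ is a $C^2$ embedding. If specular reflection at the next collision turns $(s,\theta)$ into $(s',\theta')$, then
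\[
\Phi_{f,Q}(s,\theta)=(s',f(\theta')).
\]
This map is defined when $s,s'\notin V$. It is a diffeomorphism of an open set of full area onto its image.

We write $\Phi=\Phi_{f,Q}$ and $\lambda=\lambda(f)$. The image of $\Phi$ lies in the annulus
\[
X=S^1\times J,\qquad J=[-\lambda\pi/2,\lambda\pi/2].
\]
Throughout, $\lambda<\delta$ and $d(Q,P)<\delta$, where $\delta$ is small. We decrease $\delta$ finitely many times, in a way that does not depend on $f$ or $Q$.

\subsection{Slap maps and Condition (*)}
For $s\notin V$, let $\psi(s)=\psi_P(s)$ be the point where the inner normal at $s$ meets $\partial P$ again. We denote one-sided limits by $\psi(s^\pm)$, and set $\psi(v)=\psi(v^-)$ for $v\in V$. On each $I_i$, the map $\psi$ is continuous, piecewise affine and orientation reversing. It fixes every acute vertex, and locally exchanges the two sides meeting there. Hence $\psi$ is a local homeomorphism outside the set $S$ of non-acute vertices.

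\begin{defn}
Let $O$ be the union of the forward orbits of the points $\psi(v^\pm)$, $v\in S$. The polygon $P$ satisfies \emph{Condition~(*)} if $O$ contains no point of $S$ and no periodic point of $\psi$.
\end{defn}

We assume this condition from now on. Every point of $O$ then has an infinite orbit, and $O\cap V=\emptyset$.

\subsection{Branches}
Write $i\to j$ if the open interval $I_{ij}=I_i\cap\psi^{-1}(I_j)$ is not empty. In this case, let $g_{ij}=g_{ij}^{Q,\theta}$ be the projection of the line of the $i$th side of $Q$ onto the line of the $j$th side, along the rays of angle $\theta$. It is an affine map, whose slope we denote by $-a_{ij}$. The specular reflection of these rays has angle $\beta_{ij}(Q)-\theta$, where $|\beta_{ij}(P)|<\pi/2$. The coefficients of $g_{ij}$ and the angle $\beta_{ij}$ are smooth functions of $(Q,\theta)$ near $(P,0)$. Put $h_{ij}(\theta)=f(\beta_{ij}(Q)-\theta)$.

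\begin{lemma}\label{le:branches}
There is $\alpha>1$ such that the following holds for $(Q,\theta)$ near $(P,0)$. If $i\to j$, then $a_{ij}\ge\alpha$. The ray $(s,\theta)$ with $s\in I_i$ hits $I_j$ if and only if $i\to j$ and $g_{ij}(s)\in I_j$, and then
\[
\Phi(s,\theta)=\big(g_{ij}^{Q,\theta}(s),\,h_{ij}(\theta)\big).
\]
\end{lemma}

\begin{proof}
At $(P,0)$ we have $a_{ij}=1/\cos\beta_{ij}(P)$. Suppose that $\beta_{ij}(P)=0$. Then the normal chords issuing from $I_{ij}$ fill a rectangle in $P$. One of its corners is a vertex $v$ of $P$, necessarily non-acute. The corner $w$ facing $v$ is one of the points $\psi(v^\pm)$, and either $w\in V$ or $\psi(w)=v$. Both cases contradict $O\cap V=\emptyset$. So $a_{ij}>1$ at $(P,0)$, and $\alpha$ exists by continuity.

By convexity, it remains to check that the set of sides hit from $I_i$ does not depend on $(Q,\theta)$. These sides are consecutive, so it suffices to consider the rays starting near the endpoints of $I_i$. Near an acute endpoint, they hit the adjacent side for all $(Q,\theta)$ close to $(P,0)$. At a non-acute endpoint, the normal chord of $P$ ends at a point of $O$, hence not at a vertex. It therefore crosses the interior of $P$ and meets an open side transversally, and this persists under perturbation.
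\end{proof}

We will use the following consequence. Suppose that $(Q_k,\theta_k)\to(P,0)$, that $t_k\in I_i$ converges to $s$, and that the ray $(t_k,\theta_k)$ of $Q_k$ hits $I_j$ at $t_k'$. Then
\begin{equation}\label{eq:limit}
s\in\overline{I_{ij}}\qquad\text{and}\qquad t_k'\to g_{ij}^{P,0}(s)\in\{\psi(s^-),\psi(s^+)\}.
\end{equation}

\section{Hyperbolic polygonal billiards}\label{se:hyp}

\subsection{Itineraries}
Let $X^+\subset X$ be the set of points with an infinite forward orbit, and let $D=\bigcap_{k\ge0}\Phi^k(X^+)$. Write $\Phi^kx=(s_k,\theta_k)$, and define $i_k=i_k(x)$ by $s_k\in I_{i_k}$. On $D$, this makes sense for all $k\in\mathbb Z$. Let $\FF_k$ be the $\sigma$-algebra on $X^+$ generated by $i_k,i_{k+1},\dots$. Thus $\FF_k=\Phi^{-k}\FF_0$. The \emph{tail $\sigma$-algebra} is $\FF_\infty=\bigcap_k\FF_k$.

The \emph{basin} of a probability $\mu$ is the set of points at which the forward Birkhoff averages of every continuous function $\varphi$ converge to $\mu(\varphi)=\int\varphi\,d\mu$.

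\begin{lemma}\label{le:coding}
For small $\delta$:
\begin{enumerate}
\item the sequence $(i_k)_{k\in\mathbb Z}$ separates the points of $D$;
\item the basin in $X^+$ of any probability on $X$ belongs to $\FF_\infty$;
\item on $D$, the past $(i_k)_{k<0}$ is a function of $(i_0,\theta_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x$ and $x'$ share the symbols $i_0,\dots,i_{2l}$. By Lemma~\ref{le:branches}, there is a constant $C$ such that for $0\le k<2l$,
\[
|\theta_k-\theta_k'|\le\pi\lambda^k,\qquad
|s_k-s_k'|\le\alpha^{-1}|s_{k+1}-s'_{k+1}|+C\lambda^k.
\]
Hence the distance between $\Phi^lx$ and $\Phi^lx'$ is $O(\alpha^{-l}+\lambda^l)$. Applied to the $l$th preimages of two points of $D$, this gives (1).

It also shows that, for $\varphi$ continuous, $\varepsilon>0$ and $l$ large, $\varphi\circ\Phi^l$ is uniformly $\varepsilon$-close to a function $u$ of $i_0,\dots,i_{2l}$. The upper and lower Birkhoff limits of $u$ are $\FF_\infty$-measurable, and $\varepsilon$-close to those of $\varphi$. So the latter are $\FF_\infty$-measurable too. Taking a countable dense set of functions $\varphi$, we obtain (2).

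Distinct sides of $P$ have distinct inner normals. So for fixed $j$, the angles $\beta_{ij}(P)$ with $i\to j$ are distinct. Since $f$ is injective, for small $\delta$ the corresponding maps $h_{ij}|_J$ are injective and have disjoint images. Thus $(i_0,\theta_0)$ determines $(i_{-1},\theta_{-1})$, and (3) follows by induction.
\end{proof}

\subsection{Horizontal measures}
For a signed measure $\xi$, let $\|\xi\|=\sup_{|u|\le1}|\xi(u)|$ be its total variation norm. We write $\|\xi\|_{\FF_k}$ when the supremum is restricted to $\FF_k$-measurable functions. If $\xi$ is a measure on $X$, then $\bar\xi$ is its projection to $S^1$. If $\zeta$ is a measure on $S^1$, then $\zeta^\theta$ is its copy on $S^1\times\{\theta\}$. Finally, $m$ is the Lebesgue measure of $S^1$, and $m_I$ is its restriction to $I$, not normalized.

\begin{defn}
A finite measure $\xi$ on $X$ is \emph{horizontal} if $\xi\ll m\times\rho$ for some probability $\rho$ on $J$. Equivalently, its conditional measures on the circles $S^1\times\{\theta\}$ are absolutely continuous.
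\end{defn}

A \emph{segment} is a set $I\times\{\theta\}$, where $\theta\in J$ and $I$ is an open, possibly empty, subinterval of a side. Segments are parametrized by a compact space, through the side, the two endpoints and the angle. For $b>0$, let $\MM(b)$ be the set of measures
\[
\xi=\int m_I^\theta\,d\omega(I,\theta),
\]
where $\omega$ is a positive measure of mass at most $b$ on that space. The set $\MM(b)$ is convex, and it is weak-* compact because $\omega\mapsto\xi$ is continuous.

The horizontal measures form the norm closure of $\bigcup_b\MM(b)$. Indeed, they contain this union. They form a closed set, since countably many probabilities $\rho$ are absolutely continuous with respect to a single one. Lastly, every density in $L^1(m\times\rho)$ is a limit of positive combinations of indicators of rectangles $I\times E$.

By Lemma~\ref{le:branches}, for $I\subset I_i$ we have
\begin{equation}\label{eq:image}
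\Phi_*m_I^\theta=\sum_{j:\,i\to j}\kappa_j(Q,\theta)^{h_{ij}(\theta)},
\qquad \kappa_j(Q,\theta)=a_{ij}^{-1}\,m_{I_j\cap g_{ij}(I)},
\end{equation}
and $\sum_j\kappa_j(P,0)=\psi_*m_I$. The factor $a_{ij}^{-1}$ and the endpoints of $g_{ij}(I)$ are Lipschitz in $(Q,\theta)$, uniformly in $I$. So there is $L$, depending only on $P$, such that
\begin{equation}\label{eq:lip}
\sum_j\|\kappa_j(Q,\theta)-\kappa_j(Q',\theta')\|\le L\big(d(Q,Q')+|\theta-\theta'|\big).
\end{equation}

Formula \eqref{eq:image} gives $\Phi_*\MM(b)\subset\MM(nb)$, so $\Phi_*$ preserves the class of horizontal measures. Since $\Phi$ is undefined at only finitely many points of each circle, these measures are carried by $X^+$. Note also that the restriction of a horizontal measure to any Borel set is horizontal.

\subsection{SRB measures}
We recall the definition used in \cite{Main}, which follows \cite{Pesin}. By Lemma~\ref{le:branches}, the derivative of $\Phi$ on $X$ is bounded and upper triangular, with diagonal entries of modulus at least $\alpha$ and at most $\lambda$, respectively. So $D$ is a hyperbolic set, and its local unstable manifolds are segments.

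Let $K$ be the set of interior points of $X$ at which $\Phi$ is defined, and let $N^+=X\setminus K$. Let $N^-$ consist of the points outside $V\times J$ of the form $\lim\Phi(y_k)$, where $y_k\in K$ converges to a point of $N^+$. For $\varepsilon>0$, put
\[
D^0_\varepsilon=\Big\{x\in D:\ \inf_{k\ge0}e^{\varepsilon k}\dist(\Phi^{\pm k}x,N^\pm)>0\ \text{ for both signs}\Big\}.
\]
The attractor $\overline D$ is \emph{regular} if $D^0_\varepsilon\neq\emptyset$ for all small $\varepsilon$. In that case, one fixes $\varepsilon$ so small that the points of $D^0_\varepsilon$ have local invariant manifolds. An invariant probability $\mu$ is \emph{SRB} if $\mu(D^0_\varepsilon)=1$ and its conditional measures on local unstable manifolds are absolutely continuous. An ergodic $\mu$ has $p$ \emph{Bernoulli components} if it is carried by $p$ disjoint sets, cyclically permuted by $\Phi$, on each of which $\Phi^p$ is Bernoulli.

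\begin{lemma}\label{le:srb}
Every SRB measure is horizontal. If $\mu\in\MM(b)$ is an invariant probability, then the attractor is regular and $\mu$ is SRB.
\end{lemma}

\begin{proof}
The conditional measures in the definition refer to countably many sets, covering almost every point, each measurably partitioned into open pieces of local unstable manifolds. A circle $S^1\times\{\theta\}$ contains only countably many disjoint pieces. So the conditional measure on a piece is the normalized restriction of the conditional measure on its circle. Hence an invariant probability carried by $D^0_\varepsilon$ satisfies the condition on conditional measures if and only if it is horizontal.

It remains to show that an invariant $\mu\in\MM(b)$ is carried by $D^0_\varepsilon$ for every $\varepsilon>0$. Clearly $\mu(D)=1$. The set $N^+$ is contained in the union of $\partial X$, which is at positive distance from $\Phi(X)$, and of finitely many smooth graphs over $J$, namely $s=v$ and $s=(g_{ij}^{Q,\theta})^{-1}(v)$ with $v\in\partial I_j$. Therefore the $t$-neighborhood of $N^+$ has $\mu$-measure $O(t)$.

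The same is true of $N^-$. Indeed, $N^-$ does not meet $\Phi(K)$, because $\Phi|_K$ is a homeomorphism onto its image. The branches of $\Phi$ are bi-Lipschitz, so the image of a ball of radius $t$ in $K$ centered at $x$ contains the ball of radius $t/C$ centered at $\Phi x$, where $C=C(f,Q)$. Thus $\dist(x,N^+)\le C\dist(\Phi x,N^-)$, and the estimate follows from the invariance of $\mu$. The Borel-Cantelli lemma now gives $\mu(D^0_\varepsilon)=1$.
\end{proof}

\subsection{Expanding slap maps}
By Lemma~\ref{le:branches}, $|\psi'|\ge\alpha$. Hence the following classical theorem applies to the slap map.

\begin{theorem}\label{th:acip}
Let $\psi$ be a circle map with finitely many affine branches and $\inf|\psi'|>1$. There are absolutely continuous probabilities $\nu_1,\dots,\nu_r$ and a permutation $\tau$ of $\{1,\dots,r\}$ such that $\psi_*\nu_c=\nu_{\tau c}$ and:
\begin{enumerate}
\item the ergodic acips are the averages of the $\nu_c$ over the cycles of $\tau$, and $(\psi^p,\nu_c)$ is exact when $c$ lies in a cycle of length $p$;
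\item if $\Sigma$ is the convex hull of $\nu_1,\dots,\nu_r$, then $\dist(\psi^k_*\zeta,\Sigma)\to0$ in norm for every probability $\zeta\ll m$;
\item the sets $A_c=\supp\nu_c$ are finite unions of nondegenerate closed intervals, and have pairwise disjoint interiors.
\end{enumerate}
\end{theorem}

After cutting the circle at a point, (1) and (2) are the spectral decomposition of \cite{HK,LLY}, and (3) is the theorem of Li and Yorke \cite{LiY} for an iterate of $\psi$ preserving every $\nu_c$. See also \cite[Chapters~7 and~8]{BG}. The number of \emph{exact components} of an ergodic acip is the length of its cycle.

\section{Preliminary results}\label{se:prelim}

\subsection{Trapping regions}

\begin{proposition}\label{pr:trap}
There are pairwise disjoint closed sets $U_c\supset A_c$ such that, for small $\delta$, the sets $W_c=U_c\times J$ satisfy $\Phi(W_c\cap X^+)\subset W_{\tau c}$. Moreover, $\tau$ has at most $n$ cycles.
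\end{proposition}

\begin{proof}
By continuity, $\psi(A_c\setminus S)\subset A_{\tau c}$. We first show that the finite sets $F_c=\partial A_c\setminus O$ are empty. Suppose that $a\in A_c$ and that one of $\psi(a^\pm)$ lies in $F_{\tau c}$. Then $a\notin S\cup O$, by the definition of $O$. Also $a\notin\inte A_c$, because $\psi$ is open near $a$. So $a\in F_c\setminus S$. Denote by $F_c(t)$ the $t$-neighborhood of $F_c$. Compactness and expansion now give, for all small $t$,
\[
A_c\cap\psi^{-1}\big(F_{\tau c}(t)\big)\subset F_c(t/\alpha).
\]
Hence $u(t)=\sum_c\nu_c(F_c(t))$ satisfies $u(t)\le u(t/\alpha)$. Iterating, we get $u(t)\le u(0^+)=0$. Since $F_c\subset\supp\nu_c$, every $F_c$ is empty.

Thus the finite set $\Delta=\bigcup_c\partial A_c$ lies in $O$. In particular $S\cap A_c\subset\inte A_c$, and so $\psi(a^\pm)\in A_{\tau c}$ for all $a\in A_c$. Each $a\in\Delta$ has an infinite orbit, which leaves $\Delta$ at a first time $k(a)\ge1$. The set of points belonging to two of the $A_c$ is forward invariant and contained in $\Delta$, so it is empty.

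Fix $\Lambda>\sup|\psi'|$. Let $U_c$ be the union of $A_c$ and of the closed intervals with center $a\in\partial A_c$ and radius $t\Lambda^{-k(a)}$. For small $t$, the sets $U_c$ are disjoint, and the added intervals avoid $S$. The interval centered at $a$ is mapped into the open interval with center $\psi(a)$ and radius $t\Lambda^{1-k(a)}$. The latter lies in $U_{\tau c}$: by construction if $k(a)>1$, and because $\psi(a)\in\inte A_{\tau c}$ and $t$ is small if $k(a)=1$. Therefore
\[
\psi(s^\pm)\in\inte U_{\tau c}\qquad\text{for all }s\in U_c.
\]
By \eqref{eq:limit} and the compactness of $U_c$, the inclusion $\Phi(W_c\cap X^+)\subset W_{\tau c}$ cannot fail for arbitrarily small $\delta$.

Finally, let $A$ be the union of the $A_c$ over one cycle. If $A\ne S^1$ and $A\cap S=\emptyset$, then $\psi$ maps a longest component of $A$ onto a longer interval in $A$, which is absurd. So either there is a single cycle, or each of the disjoint sets $A$ contains a vertex.
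\end{proof}

\subsection{A growth lemma}
From now on, we write $\xi_k=\Phi^k_*\xi$.

\begin{lemma}\label{le:growth}
There is $B$, depending only on $P$, such that for small $\delta$, every probability $\xi\in\bigcup_b\MM(b)$ satisfies $\xi_k\in\MM(B)$ for all large $k$.
\end{lemma}

\begin{proof}
Fix $q$ with $\alpha^q\ge4$. We claim that there is $\eta>0$ such that, for small $\delta$, at most two words $(i_0,\dots,i_q)$ occur on any segment of length at most $\eta$.

Otherwise, along a sequence with $\delta\to0$, the same three words occur on segments shrinking to a point $(s_0,0)$. By \eqref{eq:limit}, each word defines a chain $s_0,\dots,s_q$ with
\[
s_l\in\overline{I_{i_li_{l+1}}},\qquad s_{l+1}=g^{P,0}_{i_li_{l+1}}(s_l)\in\{\psi(s_l^-),\psi(s_l^+)\}.
\]
For fixed $i$, a point lies in at most two of the intervals $\overline{I_{ij}}$, and it lies in two only if it belongs to $\Gamma=\psi^{-1}(V)\setminus V$. The three words start with the same symbol, so they must separate at two different times, and some chain visits $\Gamma$ twice. But after its first visit, the chain stays in $V\cup O$. This set is disjoint from $\Gamma$, because $\psi(O)\subset O$ and $O\cap V=\emptyset$. The claim follows.

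Consequently, at most $2(1+|I|/\eta)$ words occur on an arbitrary segment $I\times\{\theta\}$. Each of them defines a subsegment, which $\Phi^q$ maps affinely onto a segment, expanding it by a factor at least $4$. So $\Phi^q_*m_I^\theta\in\MM\big(\frac12+\frac{|I|}{2\eta}\big)$. By integration, $\Phi^q_*$ sends the probabilities in $\MM(b)$ into $\MM\big(\frac b2+\frac1{2\eta}\big)$. Iterating this from $\xi_0,\dots,\xi_{q-1}$ proves the lemma with $B=2/\eta$.
\end{proof}

\subsection{Comparison with the slap map}
The next estimate takes the place of stable manifolds and their absolute continuity. It holds because an iteration creates at most $n$ pieces, whereas it multiplies differences of angles by at most $\lambda$.

\begin{lemma}\label{le:angle}
If $n\lambda\le1/2$, then for any two segments $I\times\{\theta\}$ and $I\times\{\theta'\}$,
\[
\|m_I^\theta-m_I^{\theta'}\|_{\FF_0}\le2L|\theta-\theta'|.
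\]
\end{lemma}

\begin{proof}
By approximation, it is enough to test against functions $u$ of $i_0,\dots,i_k$ with $|u|\le1$. We use induction on $k$, for all segments at once. For $k=0$, the two integrals are equal. Let $k\ge1$ and $I\subset I_i$. On $I\times J$ we have $u=v\circ\Phi$, where $v$ is a function of $i_0,\dots,i_{k-1}$ and $|v|\le1$. Put $\kappa_j=\kappa_j(Q,\theta)$ and $\tilde\kappa_j=\kappa_j(Q,\theta')$. By \eqref{eq:image},
\[
|m_I^\theta(u)-m_I^{\theta'}(u)|\le\sum_j\|\kappa_j-\tilde\kappa_j\|
+\sum_j\big|\tilde\kappa_j^{\,h_{ij}(\theta)}(v)-\tilde\kappa_j^{\,h_{ij}(\theta')}(v)\big|.
\]
The first sum is at most $L|\theta-\theta'|$ by \eqref{eq:lip}. Each $\tilde\kappa_j$ is the Lebesgue measure of an interval multiplied by a factor smaller than $1$. By the induction hypothesis, the second sum is thus at most $n\cdot2L\lambda|\theta-\theta'|\le L|\theta-\theta'|$.
\end{proof}

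\begin{proposition}\label{pr:compare}
Let $\varepsilon>0$. For small $\delta$, depending on $P$ and $\varepsilon$, every horizontal probability $\xi$ satisfies
\begin{equation}\label{eq:simplex}
\limsup_{k\to\infty}\dist(\bar\xi_k,\Sigma)\le\varepsilon.
\end{equation}
If moreover $\xi(W_c)=1$, then
\begin{equation}\label{eq:close}
\limsup_{k\to\infty}\|\bar\xi_k-\nu_{\tau^kc}\|\le2\varepsilon,\qquad
\limsup_{k\to\infty}\|\xi_k-\nu^0_{\tau^kc}\|_{\FF_0}\le3\varepsilon.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the set of probabilities on $S^1$ having a density of variation at most $2B$. It contains the projections of the probabilities in $\MM(B)$, and it is norm compact by Helly's theorem. The functions $\zeta\mapsto\dist(\psi_*^k\zeta,\Sigma)$ are $1$-Lipschitz and tend to zero pointwise, hence uniformly, on $\mathcal K$. Fix $N$, depending only on $P$ and $\varepsilon$, such that $\dist(\psi^N_*\zeta,\Sigma)\le\varepsilon/2$ for all $\zeta\in\mathcal K$.

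Suppose first that $\xi\in\bigcup_b\MM(b)$. For large $k$ we have $\xi_k\in\MM(B)$. Since $|\theta|\le2\delta$ on $X$, integrating \eqref{eq:lip} with $(Q',\theta')=(P,0)$, and Lemma~\ref{le:angle} with $\theta'=0$, gives
\[
\|\bar\xi_{k+1}-\psi_*\bar\xi_k\|\le3BL\delta,\qquad
\|\xi_k-(\bar\xi_k)^0\|_{\FF_0}\le4BL\delta.
\]
The first inequality yields $\|\bar\xi_{k+N}-\psi^N_*\bar\xi_k\|\le3NBL\delta$. For small $\delta$, we obtain \eqref{eq:simplex} and
\begin{equation}\label{eq:flat}
\limsup_{k\to\infty}\|\xi_k-(\bar\xi_k)^0\|_{\FF_0}\le\varepsilon.
\end{equation}
The left sides of \eqref{eq:simplex} and \eqref{eq:flat} are $2$-Lipschitz functions of $\xi$. By density, both inequalities hold for every horizontal probability.

Now let $\xi(W_c)=1$, and put $c'=\tau^kc$. Then $\bar\xi_k(U_{c'})=1$. If $\zeta\in\Sigma$ gives weight $t$ to $\nu_{c'}$, then $\zeta(U_{c'})=t$, and so
\[
\|\zeta-\nu_{c'}\|=2(1-t)\le\|\bar\xi_k-\zeta\|.
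\]
Hence $\|\bar\xi_k-\nu_{c'}\|\le2\dist(\bar\xi_k,\Sigma)$. Together with \eqref{eq:simplex} and \eqref{eq:flat}, this proves \eqref{eq:close}.
\end{proof}

\subsection{A zero-one law}
We now fix $\delta$ so that all the previous results hold, with $\varepsilon=1/4$ in Proposition~\ref{pr:compare}.

\begin{proposition}\label{pr:01}
Given $c$ and $E\in\FF_\infty$, the horizontal probabilities on $W_c$ either all give $E$ measure $0$, or all give $E$ measure $1$. Consequently, any two of them satisfy $\|\xi-\xi'\|_{\FF_k}\to0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
For any two such measures and every $k$,
\[
\|\xi-\xi'\|_{\FF_\infty}\le\|\xi-\xi'\|_{\FF_k}=\|\xi_k-\xi'_k\|_{\FF_0}.
\]
So $\|\xi-\xi'\|_{\FF_\infty}\le6\varepsilon<2$ by \eqref{eq:close}. If the first assertion were false, there would be $\xi$ and $\xi'$, possibly equal, with $\xi(E)>0$ and $\xi'(E)<1$. Condition $\xi$ on $E$, and $\xi'$ on the complement of $E$. We obtain two horizontal probabilities on $W_c$ at distance $2$ on $\FF_\infty$, a contradiction.

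For the second assertion, let $\sigma=(\xi+\xi')/2$ and $u=d(\xi-\xi')/d\sigma$. Then $\|\xi-\xi'\|_{\FF_k}$ is the $L^1(\sigma)$-norm of $\mathbb E_\sigma(u\mid\FF_k)$. By the reverse martingale theorem, it converges to $\|\xi-\xi'\|_{\FF_\infty}=0$.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:limit}}\label{se:proof}

\subsection{Existence of SRB measures}
Let $\nu$ be an ergodic acip of $\psi$, corresponding to a cycle of $\tau$ of length $p$. Let $W(\nu)$ be the union of the sets $W_c$ over this cycle, and let $\xi$ be the normalized length of a nonempty segment in $W(\nu)$. By Proposition~\ref{pr:trap} and Lemma~\ref{le:growth}, the averages $k^{-1}\sum_{l<k}\xi_l$ have a weak-* limit point $\mu\in\MM(B)$ supported in $W(\nu)$. The map $\Phi$ is continuous $\mu$-almost everywhere, so $\mu$ is invariant. By Lemma~\ref{le:srb}, it is an SRB measure. We set $\Theta_{f,Q}(\nu)=\mu$.

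The $p$ sets $W_c\subset W(\nu)$ are disjoint, and each is mapped into the next. Hence the measures $\mu_c=p\,\mu|_{W_c}$ are horizontal probabilities, and $\Phi_*\mu_c=\mu_{\tau c}$.

\subsection{Bernoulli components}

\begin{theorem}[Friedman and Ornstein \cite{FO}]\label{th:FO}
Let $T$ be an automorphism of a Lebesgue space with probability $\sigma$, and let $\QQ$ be a finite generating partition. Put
\[
w(k)=\sup_{l\ge1}\sum_{E,E'}|\sigma(E\cap E')-\sigma(E)\sigma(E')|,
\]
where $E$ runs over $\bigvee_{t=1}^{l}T^t\QQ$ and $E'$ over $\bigvee_{t=k}^{k+l}T^{-t}\QQ$. If $w(k)\to0$, then $(T,\sigma)$ is Bernoulli.
\end{theorem}

\begin{proposition}\label{pr:bernoulli}
Each system $(\Phi^p,\mu_c)$ is Bernoulli. Hence $\mu$ is ergodic, and has $p$ Bernoulli components.
\end{proposition}

\begin{proof}
Let $\QQ$ be the partition of $D$ according to $(i_0,\dots,i_{p-1})$. It is generating for $T=\Phi^p$ by Lemma~\ref{le:coding}(1). Let $\sigma_x$ be the conditional measures of $\mu_c$ given $(i_0,\theta_0)$. Almost all of them are horizontal probabilities on $W_c$. For $E$ and $E'$ as in Theorem~\ref{th:FO}, Lemma~\ref{le:coding}(3) gives $\mu_c(E\cap E')=\int_E\sigma_x(E')\,d\mu_c(x)$. Since $E'\in\FF_{kp}$, it follows that
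\[
w(k)\le\int\|\sigma_x-\mu_c\|_{\FF_{kp}}\,d\mu_c(x).
\]
The right side tends to zero by Proposition~\ref{pr:01} and dominated convergence.
\end{proof}

\subsection{Basins of the ergodic SRB measures}

\begin{proposition}\label{pr:basin}
Every horizontal measure is carried by the union of the basins of the measures $\Theta_{f,Q}(\nu)$.
\end{proposition}

\begin{proof}
Let $Z$ be the complement of this union in $X^+$. Then $\Phi(Z)\subset Z$, and $Z\in\FF_\infty$ by Lemma~\ref{le:coding}(2). By the ergodic theorem, $\mu_c(Z)=0$ for every $c$. By Proposition~\ref{pr:01}, $Z\cap W_c$ is then a null set for every horizontal measure.

Suppose that some horizontal measure gives positive mass to $Z$, and let $\xi$ be its normalized restriction to $Z$. Each $\xi_k$ is horizontal and carried by $Z$, so $\bar\xi_k(U_c)=0$ for all $k$ and $c$. Thus $\dist(\bar\xi_k,\Sigma)=2$ for all $k$, contradicting \eqref{eq:simplex}.
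\end{proof}

\subsection{Final part of the proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The ergodic SRB measures $\Theta_{f,Q}(\nu)$ are supported in the disjoint closed sets $W(\nu)$, so $\Theta_{f,Q}$ is injective. Any ergodic SRB measure is horizontal by Lemma~\ref{le:srb}, and is carried by its own basin. By Proposition~\ref{pr:basin}, that basin meets the basin of some $\Theta_{f,Q}(\nu)$, and so the two measures coincide. Hence $\Theta_{f,Q}$ is a bijection, and (1) holds.

Conclusions (2) and (3) follow from Propositions~\ref{pr:trap} and~\ref{pr:bernoulli}. Finally, let $\Vol$ be the area measure on the whole domain of $\Phi$. Since $\Phi$ is a diffeomorphism onto a subset of $X$, the measure $\Phi_*\Vol$ is absolutely continuous, and therefore horizontal. Proposition~\ref{pr:basin} applied to it gives (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Given $\varepsilon>0$, take $\delta$ as in Proposition~\ref{pr:compare}. Apply \eqref{eq:close} to $\xi=\mu_c$ along the multiples of $p$. This gives $\|\bar\mu_c-\nu_c\|\le2\varepsilon$, and averaging over the cycle gives $\|\bar\mu-\nu\|\le2\varepsilon$. Weak-* convergence follows, because $|\theta|\le\lambda\pi/2$ on the support of $\mu$.
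\end{proof}

\end{document}
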